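\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}_{2}\mathbb{R}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert_{\infty}}

\begin{document}

\title[The Gromov norm of the volume form of $\HH\times\HH$]{A short computation of the Gromov norm of the volume form of $\HH\times\HH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bucher-Karlsson's theorem that the volume form of $\HH\times\HH$ has Gromov norm $2\pi^{2}/3$, which determines the simplicial volume of products of closed surfaces. The longest part of the original proof, the injectivity of a comparison map, is replaced by a sum of five coboundary relations.
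\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of Bucher-Karlsson \cite{Bu08a}. The hyperbolic plane $\HH$ is normalized to have curvature $-1$.

\begin{maintheorem}
The class $\omega\in H_{c}^{4}(\PSL\times\PSL,\R)$ which corresponds to the Riemannian volume form of $\HH\times\HH$ under the Van Est isomorphism has Gromov norm
\[
\norm{\omega}=\frac{2}{3}\pi^{2}.
\]
\end{maintheorem}

The interest of this number comes from Gromov's simplicial volume $\Vert M\Vert$, the $\ell^{1}$-seminorm of the real fundamental class of a closed, oriented manifold $M$ \cite{Gr82}. If $M$ is covered by $\HH\times\HH$, then $\Vert M\Vert=\mathrm{Vol}(M)/\norm{\omega}$ by \cite[Theorem 2]{Bu08b}. This gives the following consequence, also due to Bucher-Karlsson.

\begin{corollary}
Every closed, oriented Riemannian manifold $M$ with universal cover $\HH\times\HH$ satisfies $\Vert M\Vert=\frac{3}{2\pi^{2}}\mathrm{Vol}(M)$. In particular, for closed, oriented surfaces of genera $g,h\geq2$,
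\[
\Vert\Sigma_{g}\times\Sigma_{h}\Vert=24(g-1)(h-1).
\]
\end{corollary}

The only earlier proof of the Main Theorem that we know is the original one. Heuer and L\"oh \cite{HL21} extended the product formula to the product of a surface with any homology class of degree $2$, but their upper bound for the $\ell^1$-seminorm relies on \cite{Bu08a}.

The proof in \cite{Bu08a} takes place on the torus $\partial\HH\times\partial\HH$. It exhibits a cocycle $\Theta$ of norm $2/3$, and a $5$-tuple on which $\Theta$ is extremal and on which the coboundaries of \emph{bounded} cochains, twisted by orientation, vanish by symmetry. We keep $\Theta$, the twisting, the $5$-tuple and the symmetry argument, all of which we owe to that paper. The main difficulty is that the Gromov norm also allows bounded coboundaries of \emph{unbounded} cochains. These are dealt with in \cite[Section 5]{Bu08a} by constructing three successive primitives, through an induction on the number of distinct coordinates of a tuple, with many cases and an evaluation on a product of genus $2$ surfaces.

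Our observation is that this difficulty disappears if one works in $\HH\times\HH$ and modifies the given unbounded primitive instead of constructing a new one. For any twisted $3$-cochain $b$, the $2$-cochain
\[
\theta(z_{0},z_{1},z_{2})=b\big((x_{0},y_{2}),z_{0},z_{1},z_{2}\big),\qquad z_{i}=(x_{i},y_{i}),
\]
satisfies $\norm{b-\delta\theta}\leq5\norm{\delta b}$. The proof consists in adding five equations, and uses only that two points of $\HH$ are fixed by a reflection. It was suggested by the Eilenberg--Zilber theorem \cite{EZ53}, but does not depend on it. Inequalities of this type go back to the uniform boundary condition of Matsumoto and Morita \cite{MM85}. Auxiliary vertices $(x_i,y_j)$ already occur in the primitives of \cite{Bu08a}.

The rest of the argument becomes lighter as well. The classical Poisson formula for the area removes the need to evaluate $\Theta$ on degenerate tuples. The passage to the boundary is done by hand, by averaging with invariant means as in \cite{Gr82,Iv87}, so that the boundary resolutions of \cite{Mo01} are not needed. Apart from plane hyperbolic geometry, we use only the amenability of solvable groups and the two general facts on continuous cohomology stated in Section \ref{sec:volume}.

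In Section \ref{sec:volume} we represent $\omega$ by a cocycle $V$ and express $V$ as an average of $\pi^2\Theta$. In Section \ref{sec:twisted} we deduce the Main Theorem from two statements about twisted cochains, which are then proved in Sections \ref{sec:norm} and \ref{sec:comparison}.

\section{The volume cocycle on $\HH\times\HH$}\label{sec:volume}

Put $X=\HH\times\HH$, $B=S^{1}\times S^{1}$ with $S^1=\partial\HH$, and $G=\PSL\times\PSL$. We write $z=(x,y)$ for points of $X$ and $\zeta=(\xi,\eta)$ for points of $B$.

A \emph{$q$-cochain} on a set $Y$ is any function $f:Y^{q+1}\to\R$, and $\norm{f}\in[0,\infty]$ is its sup norm. The coboundary and the alternation of $f$ are
\begin{align*}
\delta f(w_{0},\dots,w_{q+1})&=\sum_{i=0}^{q+1}(-1)^{i}f(w_{0},\dots,\widehat{w_{i}},\dots,w_{q+1}),\\
\Alt f(w_{0},\dots,w_{q})&=\frac{1}{(q+1)!}\sum_{\sigma\in\mathrm{Sym}(q+1)}\sign(\sigma)f(w_{\sigma(0)},\dots,w_{\sigma(q)}).
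\end{align*}
The operator $\Alt$ commutes with $\delta$ and does not increase norms. We use the following standard facts.

\begin{enumerate}
\item[(A)] The continuous $G$-invariant cochains on $X$ form a complex with cohomology $H_{c}^{\ast}(G,\R)$, on which $\Alt$ induces the identity. The Gromov norm of a class is the infimum of the sup norms of its representatives in this complex. See \cite[Chapitre III, Proposition 2.3]{Gui80} and \cite[Corollary 7.4.10]{Mo01}.
\item[(B)] The Van Est isomorphism is natural and takes wedge products to cup products. It takes the area form of $\HH$ to the class of the cocycle $A$, where $A(x_0,x_1,x_2)$ is the signed area of the geodesic triangle with vertices $x_0,x_1,x_2$. See \cite{Gui80,Du76}.
\end{enumerate}

\subsection*{The area cocycle}
Allowing ideal vertices, we regard $A$ as a bounded alternating cocycle on the closed disc $\HH\cup S^{1}$. Its restriction to $S^{1}$ is $\pi\,\Or$, where $\Or$ equals $+1$ on positively oriented triples, $-1$ on negatively oriented triples, and $0$ on triples with a repetition.

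For $x\in\HH$, let $\nu_{x}$ be the visual probability measure on $S^{1}$. It has no atoms, is invariant under the isometries fixing $x$, and tends weakly to the Dirac mass at $\xi$ as $x\to\xi\in S^{1}$.

\begin{lemma}\label{lem:poisson}
For $x_{0},x_{1},x_{2}\in\HH$,
\[
A(x_{0},x_{1},x_{2})=\pi\int\Or(\xi_{0},\xi_{1},\xi_{2})\,d\nu_{x_{0}}(\xi_{0})\,d\nu_{x_{1}}(\xi_{1})\,d\nu_{x_{2}}(\xi_{2}).
\]
\end{lemma}

\begin{proof}
Let $x\in\HH$ and $u,v\in\HH\cup S^{1}$. Integrate the cocycle relation
\[
A(x,u,v)=A(\xi,u,v)-A(\xi,x,v)+A(\xi,x,u)
\]
against $d\nu_{x}(\xi)$. The last term integrates to zero, because the reflection in a geodesic through $x$ and $u$ preserves $\nu_{x}$ and changes the sign of $A$. The same holds with $v$ in place of $u$. Hence $A(x,u,v)=\int A(\xi,u,v)\,d\nu_{x}(\xi)$. Since $A$ is alternating, we may apply this to each variable in turn.
\end{proof}

\subsection*{The volume cocycle}
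The volume form of $X$ is the wedge product of the area forms of the factors. By (A) and (B), the class $\omega$ is therefore represented by
\[
V(z_0,\dots,z_4)=\frac{1}{120}\sum_{\sigma\in\mathrm{Sym}(5)}\sign(\sigma)\,A(x_{\sigma(0)},x_{\sigma(1)},x_{\sigma(2)})\,A(y_{\sigma(2)},y_{\sigma(3)},y_{\sigma(4)}).
\]
Let $\Theta$ be the alternating $4$-cochain on $B$ defined by the same formula with $\Or$ in place of $A$. Call $(\zeta_{0},\dots,\zeta_{4})\in B^{5}$ \emph{generic} if the five $\xi_{i}$ are distinct and the five $\eta_{i}$ are distinct. For $z=(x,y)$, put $\nu_{z}=\nu_{x}\otimes\nu_{y}$.

\begin{proposition}\label{prop:average}
We have
\[
V(z_{0},\dots,z_{4})=\pi^{2}\int\Theta\;d\nu_{z_{0}}\cdots d\nu_{z_{4}},
\]
and the generic tuples have full measure in this integral. If $(z_{0},\dots,z_{4})$ tends to a generic tuple $(\zeta_{0},\dots,\zeta_{4})$, then $V(z_{0},\dots,z_{4})$ tends to $\pi^{2}\Theta(\zeta_{0},\dots,\zeta_{4})$.
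\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:poisson} to both factors of each term of $V$. The generic tuples have full measure because visual measures have no atoms. The last assertion holds because $\Theta$ is bounded and is constant near each generic tuple.
\end{proof}

\section{The twisted cochains of $L=\Isom(\HH)\times\Isom(\HH)$}\label{sec:twisted}

The group $L$ acts on $X$ and on $B$, and contains $G$ as a normal subgroup of index $4$. For $g\in L$, let $\varepsilon(g)=+1$ if $g$ preserves the orientation of $X$, and $\varepsilon(g)=-1$ otherwise. A cochain $f$ on $X$ or $B$ is \emph{twisted} if
\[
f(gw_{0},\dots,gw_{q})=\varepsilon(g)f(w_{0},\dots,w_{q})\qquad\text{for all }g\in L.
\]
The cocycle $V$ is twisted, and $\delta$ and $\Alt$ preserve twisted cochains. In the next two theorems, cochains need not be continuous or alternating.

\begin{theorem}\label{thm:norm}
For every bounded twisted $3$-cochain $b$ on $X$,
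\[
\norm{V}\leq\frac{2}{3}\pi^{2}\leq\norm{V+\delta b}.
\]
\end{theorem}

\begin{theorem}\label{thm:comparison}
For every twisted $3$-cochain $b$ on $X$ there is a twisted $2$-cochain $\theta$ on $X$, continuous if $b$ is, such that
\[
\norm{b-\delta\theta}\leq5\norm{\delta b}.
\]
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:norm}, with $b=0$, gives $\norm{\omega}\leq\norm{V}\leq\frac{2}{3}\pi^{2}$. Conversely, let $f=V+\delta b_{0}$ be any bounded representative of $\omega$, where $b_{0}$ is continuous and $G$-invariant. The formula
\[
Tc(z_{0},\dots,z_{q})=\frac{1}{4}\sum_{gG\in L/G}\varepsilon(g)\,c(gz_{0},\dots,gz_{q})
\]
turns a $G$-invariant cochain $c$ into a twisted one. The operator $T$ commutes with $\delta$, does not increase norms, and fixes $V$. So $b=Tb_{0}$ is twisted and $\delta b=Tf-V$ is bounded. By Theorem \ref{thm:comparison}, there is a twisted $\theta$ such that $b-\delta\theta$ is bounded. Theorem \ref{thm:norm} now gives
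\[
\norm{f}\geq\norm{Tf}=\norm{V+\delta(b-\delta\theta)}\geq\frac{2}{3}\pi^{2}.\qedhere
\]
\end{proof}

\section{The norm of $V$}\label{sec:norm}

In this section indices are read modulo $5$. View $S^{1}$ as the unit circle, put $\rho=e^{2\pi i/5}$, and consider the generic tuple
\[
P=(p_{0},\dots,p_{4}),\qquad p_{k}=(\rho^{k},\rho^{2k})\in B.
\]
It projects to a pentagon in the first factor and to a pentagram in the second. The next two lemmas are due to Bucher-Karlsson \cite[Section 4]{Bu08a}; we prove the parts that we need.

\begin{lemma}\label{lem:theta}
We have $|\Theta|\leq2/3$ on generic tuples, and $\Theta(P)=2/3$.
\end{lemma}

\begin{proof}
Since $\Theta$ is alternating, we may assume that $\xi_{0},\dots,\xi_{4}$ are in positive cyclic order. Put
\[
s_{k}=\Or(\eta_{k-1},\eta_{k},\eta_{k+1}),\qquad t_{k}=\Or(\eta_{k-2},\eta_{k},\eta_{k+2}).
\]
In the sum defining $\Theta$, write
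\[
(\sigma(0),\dots,\sigma(4))=(k+a_{1},\,k+a_{2},\,k,\,k+a_{3},\,k+a_{4}),
\]
where $a=(a_{1},a_{2},a_{3},a_{4})$ is a permutation of $(1,2,3,4)$. Cycles of odd length are even, so $\sign(\sigma)=\sign(a)$. Exchanging $a_{1}$ with $a_{2}$, or $a_{3}$ with $a_{4}$, does not change the corresponding term. We may thus sum over $a_{1}<a_{2}$ and $a_{3}<a_{4}$ only, with coefficient $1/30$. The factor involving the $\xi_{i}$ is then $+1$, and the six terms for a given $k$ are as follows:
\[
\begin{array}{c|cccccc}
(a_{3},a_{4})&(1,2)&(1,4)&(3,4)&(2,3)&(2,4)&(1,3)\\ \hline
\sign(a)\,\Or(\eta_{k},\eta_{k+a_{3}},\eta_{k+a_{4}})&s_{k+1}&s_{k}&s_{k-1}&t_{k}&-t_{k+2}&-t_{k+3}
\end{array}
\]
Summing over $k$ gives
\[
\Theta(\zeta_{0},\dots,\zeta_{4})=\frac{1}{30}\sum_{k=0}^{4}(3s_{k}-t_{k}),
\]
which has absolute value at most $20/30$. For the tuple $P$ we have $s_{k}=\Or(\rho^{-2},1,\rho^{2})=1$ and $t_{k}=\Or(\rho,1,\rho^{-1})=-1$.
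\end{proof}

\begin{lemma}\label{lem:faces}
If $\beta$ is an alternating twisted $3$-cochain on $B$, then $\delta\beta(P)=0$.
\end{lemma}

\begin{proof}
We show that $\beta$ vanishes on each face of $P$. The pair of rotations $(\rho,\rho^{2})$ permutes the $p_{k}$ cyclically, so it suffices to consider $(p_{1},p_{2},p_{3},p_{4})$. Join $p_{1}$ to $p_{3}$ and $p_{2}$ to $p_{4}$ by geodesics in each factor. In the first factor the endpoints are $\{\rho,\rho^{3}\}$ and $\{\rho^{2},\rho^{4}\}$, so the geodesics cross. Let $g_{1}$ be the half-turn about the crossing point. In the second factor the endpoints are $\{\rho^{2},\rho\}$ and $\{\rho^{4},\rho^{3}\}$, so the geodesics have a common perpendicular. Let $g_{2}$ be the reflection in it. Then $g=(g_{1},g_{2})$ has $\varepsilon(g)=-1$, and it exchanges $p_{1}$ with $p_{3}$ and $p_{2}$ with $p_{4}$. This permutation is even, so
\[
\beta(p_{1},p_{2},p_{3},p_{4})=\beta(p_{3},p_{4},p_{1},p_{2})=-\beta(p_{1},p_{2},p_{3},p_{4}).\qedhere
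\]
\end{proof}

To use this lemma, we carry bounded cochains from $X$ to $B$ by averaging.

\begin{lemma}\label{lem:mean}
There is a linear map $E$ from bounded cochains on $X$ to alternating cochains on $B$ which commutes with $\delta$, does not increase norms, preserves twisted cochains, and satisfies $EV(P)=\pi^{2}\Theta(P)$.
\end{lemma}

\begin{proof}
In the upper half-plane model, the stabilizer $Q<L$ of $(\infty,\infty)\in B$ is a product of two copies of the affine group of the line. It is solvable, hence amenable as a discrete group. So there is a $Q$-invariant, finitely additive probability measure $m$ defined on all subsets of $X$. If $D\subset\HH$ is bounded in the Euclidean sense, then it has infinitely many disjoint horizontal translates, so $m(D\times\HH)=m(\HH\times D)=0$. Hence $m$ gives full mass to every neighbourhood of $(\infty,\infty)$.

For $\zeta=g(\infty,\infty)$ with $g\in L$, the measure $m_{\zeta}=g_{\ast}m$ depends only on $\zeta$. It gives full mass to every neighbourhood of $\zeta$, and $h_{\ast}m_{\zeta}=m_{h\zeta}$ for $h\in L$. For a bounded $q$-cochain $f$ on $X$, set
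\[
\overline{f}(\zeta_{0},\dots,\zeta_{q})=\int\cdots\int f(z_{0},\dots,z_{q})\,dm_{\zeta_{0}}(z_{0})\cdots dm_{\zeta_{q}}(z_{q}),
\]
integrating in the indicated order, and put $Ef=\Alt\overline{f}$. The map $f\mapsto\overline{f}$ does not increase norms, and it preserves twisted cochains because $h_{\ast}m_{\zeta}=m_{h\zeta}$. It commutes with $\delta$, since integrating over a variable on which a function does not depend has no effect. The same three properties follow for $E$.

Finally, each integration may be restricted to an arbitrarily small neighbourhood of $\zeta_{i}$. By the last assertion of Proposition \ref{prop:average}, $\overline{V}=\pi^{2}\Theta$ on generic tuples. This applies to all reorderings of $P$, and $\Theta$ is alternating, so $EV(P)=\pi^{2}\Theta(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Proposition \ref{prop:average} and Lemma \ref{lem:theta} give $\norm{V}\leq\frac{2}{3}\pi^{2}$. If $b$ is bounded and twisted, then Lemmas \ref{lem:theta}, \ref{lem:faces} and \ref{lem:mean} give
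\[
\norm{V+\delta b}\geq E(V+\delta b)(P)=\pi^{2}\Theta(P)+\delta(Eb)(P)=\frac{2}{3}\pi^{2}.\qedhere
\]
\end{proof}

\section{The comparison map in degree $4$}\label{sec:comparison}

It remains to prove Theorem \ref{thm:comparison}. In cohomological terms, it implies that the comparison map from continuous bounded cohomology to continuous cohomology of $L$, with coefficients twisted by $\varepsilon$, is injective in degree $4$.

Call a tuple of points of $X$ \emph{thin} if its first coordinates take at most two values, or its second coordinates take at most two values. \emph{Twisted cochains vanish on thin tuples.} Indeed, let $r$ be the reflection in a geodesic of $\HH$ containing the values in question. Then $(r,\mathrm{id})$, respectively $(\mathrm{id},r)$, fixes the tuple and reverses the orientation of $X$.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
For $z_{i}=(x_{i},y_{i})$, define
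\[
\theta(z_{0},z_{1},z_{2})=b\big((x_{0},y_{2}),z_{0},z_{1},z_{2}\big).
\]
This cochain is twisted, because $L$ acts on the two factors separately, and it is continuous if $b$ is.

Fix $z_{0},\dots,z_{3}\in X$ and abbreviate the point $(x_{i},y_{j})$ to $ij$, so that $z_i=ii$. Expanding five values of $\delta b$ and discarding the thin faces, we get
\begin{align}
\delta b(03,00,11,22,33)&=b(00,11,22,33)-b(03,11,22,33)+b(03,00,22,33)\notag\\
&\qquad-b(03,00,11,33)+b(03,00,11,22),\label{e1}\\
\delta b(13,03,11,22,33)&=b(03,11,22,33)-b(13,11,22,33)+b(13,03,11,22),\label{e2}\\
\delta b(03,02,00,11,22)&=b(02,00,11,22)-b(03,00,11,22)+b(03,02,11,22),\label{e3}\\
\delta b(13,03,02,11,22)&=b(03,02,11,22)-b(13,02,11,22)+b(13,03,11,22),\label{e4}\\
\delta b(12,13,02,11,22)&=b(13,02,11,22).\label{e5}
\end{align}
(In each discarded face, only two different digits occur in the first position, or only two in the second.) In the combination $\eqref{e1}+\eqref{e2}+\eqref{e3}-\eqref{e4}-\eqref{e5}$, the right-hand sides add up to
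\begin{multline*}
b(00,11,22,33)-b(13,11,22,33)+b(03,00,22,33)\\
-b(03,00,11,33)+b(02,00,11,22).
\end{multline*}
By the definition of $\theta$, this is $(b-\delta\theta)(z_{0},z_{1},z_{2},z_{3})$. Every value of $b-\delta\theta$ is thus a signed sum of five values of $\delta b$.
\end{proof}

The reason to expect such an identity is the following. Every $3$-cell in a product of two simplices has a factor of dimension at most $1$, and so has a thin set of vertices. The Eilenberg--Zilber homotopy \cite{EZ53} pushes the diagonal $3$-simplex into these cells, where $b$ vanishes, and it involves only a fixed number of simplices. Equations \eqref{e1}--\eqref{e5} carry out a homotopy of this kind by hand.

\end{document}
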